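\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Stable sheaves on rational surfaces]{Stable sheaves on rational surfaces and exceptional collections}
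\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J60. Secondary: 14J26, 14D20, 14F08}

\begin{abstract}
We describe the Harder--Narasimhan filtration of a general sheaf on a rational surface with a polarization $H$ such that $K\cdot H<0$. If the slopes of the factors differ by less than $-K\cdot H$, we show that the filtration is obtained by cutting a full exceptional collection into consecutive blocks. To do this, we push the polarization in the direction of the canonical class and follow the filtration through the minimal model program. On Hirzebruch surfaces the result proves a conjecture of Coskun and Huizenga, and it identifies all the obstructions to the existence of semistable sheaves. We also prove that every $H$-stable exceptional bundle belongs to a full exceptional collection.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

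\section{Introduction}

Let $X$ be a smooth complex projective surface with canonical class $K$, and let $H$ be an ample class. The first question about a moduli space of $H$-semistable sheaves on $X$ is whether it is empty. Bogomolov's inequality gives a necessary condition for nonemptiness, and semistable sheaves exist once the discriminant is large. The exact boundary is known on few surfaces.

On $\P^2$ the question was answered by Dr\'ezet and Le Potier \cite{DLP}, who studied the Harder--Narasimhan filtration of a general sheaf in a complete family. All but at most one of its factors are \emph{semiexceptional}, that is, direct sums of copies of an exceptional bundle. Exceptional bundles therefore account for every failure of semistability. Work of Rudakov \cite{R1,R2} and of Levine and Zhang \cite{LZ} gives the same picture for the anticanonical polarization on del Pezzo surfaces of degree at least three. Certain other blowups of the plane are studied in \cite{Z}.

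For other polarizations, exceptional bundles are not enough. Coskun and Huizenga \cite{CH} gave an inductive algorithm for the existence problem on Hirzebruch surfaces, and found general sheaves with two Harder--Narasimhan factors, neither of them semiexceptional. In their examples the factors are Kronecker modules built from the two halves of a full exceptional collection. They conjectured that nothing else can happen. In this paper we prove the conjecture as a special case of a theorem about all rational surfaces.

\subsection{Generic Harder--Narasimhan filtrations}
By a \emph{block} we mean a triangulated subcategory of $D^b(X)$ generated by an exceptional collection. Its \emph{length} is the number of objects in the collection.

\begin{theorem}\label{mainThm}
Let $X$ be a rational surface and $H$ an ample class with $K\cdot H<0$. Let $V$ be a torsion-free sheaf which is general in its deformation space, and suppose that its Gieseker Harder--Narasimhan factors $V_1,\ldots,V_\ell$ satisfy
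$$\mu_H(V_1)-\mu_H(V_\ell)<-K\cdot H.$$
Then there is a semiorthogonal decomposition into blocks
$$D^b(X)=\langle \cA_\ell,\ldots,\cA_1,\cA_0\rangle$$
with $V_i\in\cA_i$ for $1\leq i\leq \ell$. If $V_i$ is a direct sum of copies of a stable exceptional bundle $E$, then $\cA_i=\langle E\rangle$.
\end{theorem}

The block $\cA_0$ may be zero. A factor which is not semiexceptional needs a block of length at least two, so the number of such factors is at most $\rho(X)+2-\ell$. We do not assume that $H$ is generic or that $-K$ is effective. The rigid bundle $\OO_{\P^2}(3)\oplus\OO_{\P^2}$ shows that the bound on the slopes cannot be relaxed. The bound holds automatically just beyond any wall where a component of a moduli space disappears.

\subsection{Hirzebruch surfaces}
On $\FF_e$, let $F$ be a fiber, let $C_0$ be a section with $C_0^2=-e$, and put $H_m=C_0+(m+e)F$. A torsion-free sheaf $V$ is \emph{$D$-prioritary} if $\Ext^2(V,V(-D))=0$. The $F$-prioritary sheaves of a given class form an irreducible stack, which contains all the semistable ones \cite{W}. The next statement is the conjecture in \cite[\S1.7]{CH}.

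\begin{theorem}\label{CHThm}
Let $m>0$, and let $v$ be the class of an $H_{\lceil m\rceil}$-prioritary sheaf on $\FF_e$. Let $v_1,\ldots,v_\ell$ be the classes of the $H_m$-Harder--Narasimhan factors of a general $F$-prioritary sheaf of class $v$. If more than one $v_i$ is not semiexceptional, then $\ell=2$, and there is a full exceptional collection $(E_1,E_2,E_3,E_4)$ such that
$$v_1\in\Z[E_3]+\Z[E_4]\qquad\text{and}\qquad v_2\in\Z[E_1]+\Z[E_2].$$
\end{theorem}

Exceptional collections are always taken in $D^b(X)$. For $e\leq 1$ the $E_i$ can be chosen to be sheaves by \cite{KO}; we do not claim this for $e\geq2$. Theorem \ref{criterionThm} gives the resulting list of obstructions to the existence of semistable sheaves. For $m>1-e/2$ we also compute the filtration directly by a sequence of mutations, with no search through classes of smaller rank.

\subsection{Del Pezzo surfaces}
When $K^2>0$, the bound on the slopes persists throughout the ample cone.

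\begin{theorem}\label{dPThm}
Let $X$ be a rational surface with $K^2>0$, and let $V$ be a general deformation of a sheaf which is stable for some ample class. Then $V$ satisfies the hypotheses of Theorem \ref{mainThm} for every ample class $H$.
\end{theorem}

Thus on any del Pezzo surface, exceptional collections describe every way in which a general anticanonically stable sheaf can become unstable for another polarization.

\subsection{Exceptional bundles}
On a del Pezzo surface every exceptional collection extends to a full one \cite{KO}, and there are related results when $-K$ is nef \cite{Ku,IOU}. This fails on other rational surfaces: Krah \cite{Kr} found an exceptional collection of line bundles which has maximal length but is not full. Applying Theorem \ref{mainThm} to a general deformation of $E_1\oplus\cdots\oplus E_n$ (see Lemma \ref{chainLemma}) gives a criterion which rules this out.

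\begin{corollary}
Let $X$ be a rational surface and $H$ an ample class with $K\cdot H<0$. Let $E_1,\ldots,E_n$ be $H$-stable exceptional bundles with $\chi(E_j,E_i)=0$ for $j>i$ and
$$\mu_H(E_1)<\cdots<\mu_H(E_n)<\mu_H(E_1)-K\cdot H.$$
Then $(E_1,\ldots,E_n)$ extends to a full exceptional collection. In particular, every $H$-stable exceptional bundle belongs to a full exceptional collection.
\end{corollary}

\subsection{Moving the polarization}
Theorem \ref{mainThm} is an analog for surfaces of the theorem of Derksen and Weyman that a Schur sequence of a quiver can be refined to an exceptional sequence \cite{DW2}. We prove it by moving along the line $H+tK$, crossing each wall in small steps with the twisted stability of Matsuki and Wentworth \cite{MW}. In this direction general sheaves break into simpler pieces. This is the phenomenon behind Schofield's stability theorem for Schur roots \cite{S} and the attractor flow of the physics literature (see \cite{BMP}). The changes at a wall are those in the algorithm of \cite{DW1}.

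Two difficulties are special to surfaces. First, the slopes may drift apart until they differ by $-K\cdot H$, and the vanishing of $\Ext^2$ is lost. When this happens we tensor the top factors by $K$ and move them to the bottom. This changes the sheaf, but it does not affect the existence of the decomposition. Second, the line leaves the ample cone. There we contract an extremal ray and use induction on the Picard number.

\subsection{Further work}
When $\rho(X)\geq 3$ our results determine the form of the obstructions, but we do not give a closed formula for the least discriminant of a stable sheaf. For that one also needs to know which classes contain a sheaf satisfying the bound on the slopes. We leave this question open.

\section{Preliminaries}

In this section we fix notation and restate Theorem \ref{mainThm} in a form suited to induction. Throughout, $X$ is a smooth complex projective rational surface. We refer to \cite{HL,LP} for the basic theory of semistable sheaves.

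\subsection{Numerical invariants}
The group $K_0(X)$ is free of rank $\rho(X)+2$. For a class of rank $r>0$, put
$$\nu=\frac{c_1}{r},\qquad \mu_H=H\cdot\nu,\qquad \Delta=\frac12\nu^2-\frac{\ch_2}{r}.$$
If $v,w$ have positive rank and $\xi=\nu(v)-\nu(w)$, then Riemann--Roch gives
\begin{align}
\chi(v,w)&=r(v)r(w)\bigl(1+\tfrac12\xi\cdot(\xi+K)-\Delta(v)-\Delta(w)\bigr),\label{RR}\\
\chi(v,w)-\chi(w,v)&=r(v)r(w)\,K\cdot\xi,\label{skew}\\
\chi(v,w)+\chi(w,v)&=r(v)r(w)\bigl(2+\xi^2-2\Delta(v)-2\Delta(w)\bigr).\label{sym}
\end{align}
We denote the class of a sheaf by the corresponding lowercase letter.

\subsection{Twisted stability}
A \emph{polarization} will mean a real ample class $H$ with $K\cdot H<0$. It is \emph{very general} if $H\cdot\xi\neq0$ for all nonzero $\xi\in\Pic X$. For a polarization $H$ and a real divisor class $B$, put $\sigma=(H,B)$ and
$$p_\sigma=\Bigl(H\cdot\nu,\ \frac{\chi}{r}+B\cdot\nu\Bigr)\in\R^2,$$
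where $\R^2$ is ordered lexicographically. This defines $\sigma$-stability for torsion-free sheaves, and $B=0$ gives Gieseker stability. Harder--Narasimhan (HN) and Jordan--H\"older (JH) filtrations exist as usual, and semistable sheaves have $\Delta\geq0$; see \cite{MW}, and \cite{GKP} for real classes.

We call $\sigma$ \emph{generic} if $B\cdot\xi\notin\Q$ for all nonzero $\xi\in\Pic X$. In that case classes with the same $p_\sigma$ are proportional, and $(H',B+sK)$ is generic for every polarization $H'$ and every $s\in\Q$.

Fix a torsion-free sheaf $V$. By Grothendieck's lemma, the saturated subsheaves of $V$ with $\mu_H$ bounded below have finitely many classes, uniformly for $H$ in a compact set of ample classes. (For real classes, write $H$ as a convex combination of rational ones.) This has the following consequences for the HN filtrations of $V$.
\begin{itemize}
\item[(F1)] Only finitely many filtrations occur as $H$ varies in a compact set and $B$ varies arbitrarily.
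\item[(F2)] For $B'$ near $B$, the $(H,B')$-filtration refines the $(H,B)$-filtration. For $H'$ near $H$, the $(H',B)$-filtration refines the $\mu_H$-filtration.
\item[(F3)] For $0<\epsilon\ll1$ and $s\gg0$, the filtrations for $(H\pm\epsilon K,B)$ and $(H,B\pm sK)$ agree.
\end{itemize}

The \emph{width} of $V$ is $\mu_{H,\max}(V)-\mu_{H,\min}(V)$. If $V,W$ are $\mu_H$-semistable, Serre duality gives
\begin{equation}\label{ext2}
\Ext^2(V,W)=0\qquad\text{whenever}\qquad\mu_H(V)-\mu_H(W)<-K\cdot H.
\end{equation}
If in addition $V,W$ are $\sigma$-semistable and $p_\sigma(V)>p_\sigma(W)$, then $\chi(V,W)=-\dim\Ext^1(V,W)\leq0$. We use these facts without further comment.

\begin{lemma}\label{semiexcLemma}
A $\mu_H$-semistable exceptional sheaf is locally free. If $\sigma$ is generic and $V$ is $\sigma$-semistable with $\Delta(V)<1/2$, then $V\cong E^n$ for a $\sigma$-stable exceptional bundle $E$.
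\end{lemma}
\begin{proof}
If $E$ is $\mu_H$-semistable, then $H^2(\mathcal Hom(E,E))=\Ext^2(E^{**},E^{**})=0$, so $\Ext^1(E,E)$ surjects onto $H^0(\mathcal Ext^1(E,E))$. The latter group vanishes only if $E$ is locally free.

Any two JH factors $S,S'$ of $V$ have class proportional to $v$. Hence $\chi(S,S')>0$, so $\Hom(S,S')\neq0$ and $S\cong S'$. Since $\chi(S,S)=1-\dim\Ext^1(S,S)$ is positive, $S$ is exceptional, and the JH filtration splits.
\end{proof}

\subsection{General sheaves and chains}
The stack of torsion-free sheaves with $\Ext^2(V,V)=0$ is smooth, so its connected components are irreducible. A \emph{deformation} of $V$ is a sheaf in the same component. A \emph{general} sheaf is one outside a suitable countable union of proper closed substacks of its component. Having a subsheaf of a given class is a closed condition. So for all $\sigma$ at once, a general sheaf is $\sigma$-semistable as soon as one of its deformations is. The same holds for stability and for slope semistability.

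\begin{definition}
A \emph{$\sigma$-chain} is a sequence $\bV=(V_1,\ldots,V_\ell)$ of general $\sigma$-semistable sheaves such that
$$p_\sigma(V_1)>\cdots>p_\sigma(V_\ell),\qquad \mu_H(V_1)-\mu_H(V_\ell)<-K\cdot H,$$
and $\chi(V_i,V_j)=0$ for $i<j$.
\end{definition}

In a chain we have $\Ext^*(V_i,V_j)=0$ for $i<j$. The next lemma is essentially due to Dr\'ezet and Le Potier; compare \cite[\S5]{CH}.

\begin{lemma}\label{chainLemma}\
\begin{enumerate}
\item The $\sigma$-HN factors of a general sheaf $V$ of width less than $-K\cdot H$ form a $\sigma$-chain. If $V$ is rigid, so are its factors.
\item If $\bV$ is a $\sigma$-chain, then the $\sigma$-HN factors of a general deformation of $\bigoplus V_i$ are general deformations of the $V_i$.
\item Let $G_1,\ldots,G_n$ be general sheaves with $\chi(G_a,G_b)=0$ for $a<b$, whose direct sum has width less than $-K\cdot H$. List the $\sigma$-HN factors of $G_1$, then those of $G_2$, and so on. If $p_\sigma$ strictly decreases along the list, then the list is a $\sigma$-chain.
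\end{enumerate}
\end{lemma}
\begin{proof}
Sheaves of width less than $-K\cdot H$ form a smooth open substack, of dimension $-\chi(v,v)$ in class $v$. Consider an HN stratum in it, with factors of classes $v_i$. All the groups $\Ext^2$ between factors vanish. So the stratum is smooth over the product of the stacks of semistable sheaves of classes $v_i$, and has dimension $-\sum_{i\leq j}\chi(v_j,v_i)$ (see \cite{DLP} or \cite[Chapter 15]{LP}). Its codimension is therefore $-\sum_{i<j}\chi(v_i,v_j)$, a sum of nonnegative terms. Thus the stratum is open exactly when all these terms vanish. Since a smooth map is open, (1) and (2) follow.

In (3), the vanishing number $\chi(G_a,G_b)$ is the sum of the nonpositive numbers $\chi(V,W)$, where $V$ and $W$ run through the factors of $G_a$ and $G_b$.
\end{proof}

The following use of the Hodge index theorem is familiar from the anticanonical case \cite{R1,CH}.

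\begin{lemma}\label{hodgeLemma}
Let $\sigma$ be generic, and let $V$ precede $W$ in a $\sigma$-chain. Put $\xi=\nu(V)-\nu(W)$. Suppose $K\cdot\xi\leq0$, and $D\cdot\xi=0$ for some real class $D$ with $D^2>0$. Then $V$ or $W$ is semiexceptional.
\end{lemma}
\begin{proof}
By \eqref{skew} we have $\chi(W,V)\geq0$, so \eqref{sym} gives $\Delta(V)+\Delta(W)\leq1+\xi^2/2$. If $\xi\neq0$, then $\xi^2<0$. If $\xi=0$, then $\Delta(V)\neq\Delta(W)$. In both cases one of the discriminants is less than $1/2$.
\end{proof}

\subsection{Exceptional collections}
In a semiorthogonal decomposition $\langle\cA,\cA'\rangle$ we have $\Ext^*(\cA',\cA)=0$. Blocks are admissible, and the mutation of a block through another block is a block.

\begin{definition}
A sequence of sheaves $(V_1,\ldots,V_\ell)$ is \emph{refinable in} a block $\cC$ if there is a semiorthogonal decomposition into blocks $\cC=\langle\cA_\ell,\ldots,\cA_1,\cA_0\rangle$ with $V_i\in\cA_i$, such that $\cA_i=\langle E\rangle$ whenever $V_i\cong E^n$ is semiexceptional. It is \emph{refinable} if it is refinable in $D^b(X)$.
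\end{definition}

Membership in a block is an open condition, so the refinability of a chain does not depend on the choice of its general members. The extra block $\cA_0$ can be mutated to any position without changing the others. It follows that refinability can be checked in stages. Namely, cut a sequence into consecutive groups. The sequence is refinable if and only if there is a decomposition into blocks $D^b(X)=\langle\cC_n,\ldots,\cC_1,\cC_0\rangle$ such that the $a$th group is refinable in $\cC_a$.

\begin{lemma}\label{oneLemma}
Let $V_1,\ldots,V_\ell$ be sheaves in a block $\cC$ with $\Ext^*(V_i,V_j)=0$ for $i<j$. Suppose all but at most one of them are semiexceptional, say $V_i\cong E_i^{n_i}$. If the $E_i$ belong, in some order, to an exceptional collection generating $\cC$, then the sequence is refinable in $\cC$.
\end{lemma}
\begin{proof}
Mutating the other objects of the collection to one end shows that the subcategory generated by the $E_i$ has a block as its orthogonal in $\cC$. If all the $V_i$ are semiexceptional we are done. If $V_a$ is not, mutate this block to position $a$. It then consists of the objects $T\in\cC$ with $\Ext^*(E_i,T)=0$ for $i<a$ and $\Ext^*(T,E_j)=0$ for $j>a$, so it contains $V_a$.
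\end{proof}

Suppose $(E,E')$ is an exceptional pair and $\Ext^*(E,E')$ is concentrated in one degree. Then $\langle E,E'\rangle$ is the derived category of a Kronecker quiver, and we call it a \emph{Kronecker block}. Every exceptional collection in a Kronecker block extends to one which generates the block \cite{CB}. The same is true in $D^b(\P^2)$ \cite{KO}.

We can now state the result that we will prove by induction.

\begin{theorem}\label{chainThm}
If $\sigma$ is generic, then every $\sigma$-chain is refinable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainThm}, assuming Theorem \ref{chainThm}]
Choose $B$ near $0$ so that $\sigma=(H,B)$ is generic. By (F2) and Lemma \ref{chainLemma}, the $\sigma$-HN filtration of $V$ refines the Gieseker filtration, and its factors form a chain. Apply Theorem \ref{chainThm}, and merge the blocks coming from each $V_i$. A direct sum of copies of a Gieseker stable bundle remains $\sigma$-semistable, so its block is not merged with any other.
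\end{proof}

\section{Crossing a wall}\label{wallSection}

In this section we keep $H$ fixed and move $B$ in the direction of $K$. We show that when a chain is destroyed, it is replaced by a simpler chain whose refinability implies that of the original. The direction of motion matters because of the next lemma.

\begin{lemma}\label{simpleLemma}
Let $S$ be a simple sheaf whose $\sigma$-HN factors $V_1,\ldots,V_\ell$ form a chain with $\ell\geq2$. Then $K\cdot\nu(V_1)>K\cdot\nu(V_\ell)$.
\end{lemma}
\begin{proof}
Let $W\subset S$ be a proper nonzero step of the filtration, with quotient $Q$. Since $S$ is simple, $\Hom(Q,W)=0$ and $\Ext^1(Q,W)\neq0$. Thus $\chi(Q,W)<0=\chi(W,Q)$, and \eqref{skew} gives $K\cdot\nu(W)>K\cdot\nu(Q)$. The first and last steps give $K\cdot\nu(V_1)>K\cdot\nu(S)>K\cdot\nu(V_\ell)$.
\end{proof}

\begin{corollary}\label{persistCor}
Let $\sigma$ be generic, let $V$ be a general $\sigma$-semistable sheaf, and let $\sigma'$ be arbitrary. Suppose that for each JH factor $S$ of $V$, the $\sigma'$-HN factors of a general deformation $S'$ of $S$ form a chain along which $K\cdot\nu$ is nondecreasing. Then $V$ is $\sigma'$-semistable.
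\end{corollary}
\begin{proof}
Each $S'$ is $\sigma$-stable, hence simple, so it is $\sigma'$-semistable by Lemma \ref{simpleLemma}. The $S'$ have proportional classes. Their direct sum is therefore a $\sigma'$-semistable deformation of $V$.
\end{proof}

To measure the complexity of a chain, put $q(v)=r(v)\Delta(v)$ and $q(\bV)=\sum q(v_i)$. For chains of total rank $r$, the number $q(\bV)$ is a nonnegative integer multiple of $1/(2\cdot r!)$, so we may induct on it. A direct computation gives
\begin{equation}\label{qEq}
q(v+w)=q(v)+q(w)-\frac{r(v)r(w)}{2r(v+w)}\bigl(\nu(v)-\nu(w)\bigr)^2.
\end{equation}
By the Hodge index theorem, $q$ is superadditive on classes with the same $H$-slope, and strictly so unless they have the same $\nu$.

Now let $(H,B)$ be generic, and fix $s_0\in\R$. Put $\sigma_0=(H,B+s_0K)$ and $\sigma_\pm=(H,B+s_\pm K)$, where $s_-<s_0<s_+$ and the $s_\pm$ are rational. We take $s_\pm$ close enough to $s_0$ that (F2) applies to the finitely many sheaves below. Consider the classes with a given value of $p_{\sigma_0}$. They are ordered by $K\cdot\nu$ for $\sigma_+$ and by $-K\cdot\nu$ for $\sigma_-$. Two of them with the same $K\cdot\nu$ are proportional, because $\sigma_+$ is generic. Hence they span a space of dimension at most two.

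\begin{lemma}\label{wallLemma}
Let $G$ be a general $\sigma_0$-semistable sheaf. Let $\bW=(W_1,\ldots,W_k)$ and $\bV=(V_1,\ldots,V_\ell)$ be its HN factors for $\sigma_-$ and $\sigma_+$, respectively.
\begin{enumerate}
\item Each $V_i$ is $\sigma_-$-semistable, and at most one $W_j$ is not semiexceptional.
\item We have $q(\bV)<q(\bW)$ unless $k=\ell=1$.
\item Suppose $\bV$ is refinable in a block $\cC$. Then $\ell\leq2$, and each semiexceptional $W_j$ is an iterated extension of the exceptional bundles occurring in the semiexceptional $V_i$. Moreover, $\bW$ is refinable in $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $K\cdot\nu$ increases along the $\sigma_-$-HN factors of any $\sigma_0$-semistable sheaf. So the claims follow from Corollary \ref{persistCor} and Lemma \ref{hodgeLemma}.

(2) Since $V_i$ is semistable for both $\sigma_+$ and $\sigma_-$, any subsheaf with the same $p_{\sigma_0}$ has class proportional to $v_i$. Hence every $\sigma_0$-JH factor of $G$ has class proportional to some $v_i$. We can therefore write
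$$w_j=\sum_i a_{ji}v_i,\qquad a_{ji}\geq0,\qquad \sum_j a_{ji}=1.$$
By superadditivity, $q(\bW)\geq q(\bV)$. If equality holds, then each $w_j$ is proportional to a single $v_i$, so the $w_j$ are the $v_i$ in reverse order. For $\ell\geq2$ this gives $\chi(v_1,v_2)=\chi(v_2,v_1)=0$, which contradicts \eqref{skew} because $K\cdot\nu(v_1)>K\cdot\nu(v_2)$. For $\ell=1$ we have $k=1$ by (1).

(3) The $v_i$ lie in different summands of $K_0(\cC)$, so they are linearly independent and $\ell\leq2$. We may assume $\ell=2$. If $V_i\cong E_i^{n_i}$ is semiexceptional, then $E_i$ is $\sigma_+$-stable, and the first sentence of the proof of (2) shows that it is $\sigma_0$-stable.

Let $W$ be a semiexceptional member of $\bW$, of class $w=xv_1+yv_2$. Suppose $x,y>0$. Then $p_{\sigma_-}(V_2)>p_{\sigma_-}(W)>p_{\sigma_-}(V_1)$, so $\chi(v_2,w)\leq0$ and $\chi(w,v_1)\leq0$ by (1). Using $\chi(v_1,v_2)=0$, we find
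\begin{align*}
0<\chi(w,w)&=x\chi(v_1,w)+y\chi(v_2,w)\leq x^2\chi(v_1,v_1),\\
0<\chi(w,w)&=x\chi(w,v_1)+y\chi(w,v_2)\leq y^2\chi(v_2,v_2).
\end{align*}
So $V_1$ and $V_2$ are both semiexceptional. If instead $w$ is proportional to $v_i$, then $V_i$ is semiexceptional. In all cases the $\sigma_0$-JH factors of $W$ are among the $E_i$.

If only one $E_i$ occurs, then a semiexceptional $W_j$ is a direct sum of copies of it. If both occur, then $\Hom(E_2,E_1)=0$ by $\sigma_0$-stability, and the semiexceptional $W_j$ lie in the Kronecker block $\langle E_2,E_1\rangle$. Either way, the exceptional bundles in $\bW$ belong to an exceptional collection generating $\cC$. The remaining member of $\bW$, if there is one, lies in $\cC$ because $G$ and all the other members do. We conclude by Lemma \ref{oneLemma}.
\end{proof}

\begin{proposition}\label{wallProp}
Suppose $\bW$ is an $(H,B+sK)$-chain for $s$ slightly less than $s_0$, but not for $s$ slightly greater than $s_0$. Then there is a $\sigma_+$-chain $\bV$ of the same total rank with $q(\bV)<q(\bW)$, such that $\bW$ is refinable if $\bV$ is.
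\end{proposition}
\begin{proof}
The members of $\bW$ are $\sigma_0$-semistable. Cut $\bW$ into consecutive groups according to the value of $p_{\sigma_0}$, and let $G_a$ be a general deformation of the direct sum of the $a$th group. By Lemma \ref{chainLemma}, we may assume that this group consists of the $\sigma_-$-HN factors of $G_a$, and the $\sigma_+$-HN factors of all the $G_a$ form a chain $\bV$. Since $\bW$ is not a $\sigma_+$-chain, Lemma \ref{wallLemma}(2) gives $q(\bV)<q(\bW)$. The last claim follows by applying Lemma \ref{wallLemma}(3) to each group.
\end{proof}

\section{Moving the polarization}

We next show that a counterexample to Theorem \ref{chainThm} can be moved to the boundary of the ample cone. For a polarization $H$, put
$$H_t=H+tK\qquad\text{and}\qquad\tau=\sup\{t:H_t\text{ is ample}\}<\infty.$$
We have $K\cdot H_t<0$ whenever $0\leq t\leq\tau$ and $H_t\neq0$. This is clear if $K^2\leq0$. If $K^2>0$, it holds because $-K$ lies in the positive cone and $H_t$ is nef.

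The following operation keeps the width under control.

\begin{lemma}\label{rotateLemma}
Let $0<t_1\leq\tau$ with $H_{t_1}\neq0$. Suppose $\bV$ is an $(H_t,B)$-chain for all $t$ slightly less than $t_1$, and that $\mu_{H_{t_1}}(V_1)-\mu_{H_{t_1}}(V_\ell)=-K\cdot H_{t_1}$. Let $V_1,\ldots,V_a$ be the members of largest $H_{t_1}$-slope, and put
$$\bV'=(V_{a+1},\ldots,V_\ell,V_1\te K,\ldots,V_a\te K).$$
Then $\bV'$ is an $(H_t,B)$-chain for all $t$ slightly less than $t_1$, and its $H_{t_1}$-slopes differ by less than $-K\cdot H_{t_1}$. Furthermore, $q(\bV')=q(\bV)$, and $\bV'$ is refinable if and only if $\bV$ is.
\end{lemma}
\begin{proof}
Since $\bV$ is a chain for an open interval of values of $t$, two members with the same $H_t$-slope have the same $K\cdot\nu$. The same holds for a member and a subsheaf of the same $H_t$-slope. Tensoring by $K$ adds $K\cdot\nu$ to $\chi/r$. It therefore preserves the semistability and the order of $V_1,\ldots,V_a$. The bound on the slopes of $\bV$ gives $\mu_{H_t}(V_\ell)>\mu_{H_t}(V_1\te K)$. The $H_{t_1}$-slopes of $\bV'$ lie in a half-open interval of length $-K\cdot H_{t_1}$, and $\chi(V_j,V_i\te K)=\chi(V_i,V_j)$. So $\bV'$ is a chain. Finally, $\langle\cA,\cA'\rangle$ is a semiorthogonal decomposition of $D^b(X)$ if and only if $\langle\cA'\te K,\cA\rangle$ is, by Serre duality.
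\end{proof}

Consider all the sequences on $X$ which are chains for some generic $\sigma$ and are not refinable. Call such a sequence \emph{minimal} if it has the least $q$ among those of the same total rank.

\begin{proposition}\label{flowProp}
Let $(H,B)$ be generic. A minimal $(H,B)$-chain $\bV$ is an $(H_t,B)$-chain for all $0\leq t<\tau$.
\end{proposition}
\begin{proof}
The set of $s$ for which $\bV$ is an $(H,B+sK)$-chain is an interval, since it is defined by linear inequalities. It contains a neighborhood of $0$ by (F2) and genericity. It has no upper bound, by Proposition \ref{wallProp} and minimality. Together with (F3) this proves the following statement.
\begin{itemize}
\item[$(*)$] If $(H',B')$ is generic, a minimal $(H',B')$-chain is a chain for $(H',B'+sK)$ for all $s\geq0$, and for $(H'+\epsilon K,B')$ for all small $\epsilon>0$.
\end{itemize}

Let $t_1\leq\tau$ be the largest number such that $\bV$ is an $(H_t,B)$-chain for $0\leq t<t_1$. Then $t_1>0$. Suppose $t_1<\tau$.

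If the $H_{t_1}$-slopes of $\bV$ differ by less than $-K\cdot H_{t_1}$, then $\bV$ is an $(H_{t_1},B-sK)$-chain for large rational $s$, by (F3). Applying $(*)$ twice, we see that it is an $(H_t,B)$-chain for $t=t_1$ and for slightly larger $t$. This contradicts the choice of $t_1$.

Otherwise, form the chain $\bV'$ of Lemma \ref{rotateLemma}. It is minimal, so the same argument shows that it is an $(H_t,B)$-chain for $t$ slightly larger than $t_1$. But $\mu_{H_t}(V_\ell)-\mu_{H_t}(V_1\te K)$ is an affine function of $t$ which is positive before $t_1$ and zero at $t_1$. It is negative afterwards, and this contradicts the ordering of $\bV'$.
\end{proof}

\begin{proposition}\label{boundaryProp}
Suppose Theorem \ref{chainThm} fails on $X$, and $\rho(X)\geq2$. Then there are a generic pair $(H,B)$ with $H$ very general and a sequence $\bV$ which is not refinable, such that
\begin{itemize}
\item[$(\dagger)$] $\bV$ is an $(H_t,B)$-chain for all $t$ slightly less than $\tau$, and its $H_\tau$-slopes differ by less than $-K\cdot H_\tau$.
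\end{itemize}
\end{proposition}
\begin{proof}
By Proposition \ref{flowProp} and Lemma \ref{rotateLemma}, it is enough to find a minimal chain for a very general polarization. Start with any minimal $(H,B)$-chain $\bV$, and fix $0<t<\tau$. Let $H'$ be a very general polarization close to $H_t$.

Each $V_i$ is $\mu_{H_{t'}}$-semistable for all $t'$ near $t$. So is each of its $(H_t,B)$-JH factors $S$, whose class is proportional to $v_i$, and so is a general deformation $S'$ of $S$. Hence subsheaves of $S'$ with the same $H_t$-slope have the same $K\cdot\nu$. By (F2), $K\cdot\nu$ is constant on the $(H',B)$-HN factors of $S'$. Corollary \ref{persistCor} now shows that $V_i$ is $(H',B)$-semistable.

Cut $\bV$ into groups according to the $H_t$-slope. Within a group $K\cdot\nu$ is constant, so $\chi$ vanishes on distinct members in both orders. After reordering each group we therefore obtain an $(H',B)$-chain $\bV'$. By Lemma \ref{hodgeLemma}, each group has at most one member which is not semiexceptional. If $\bV'$ were refinable, then Lemma \ref{oneLemma}, applied to each group, would show that $\bV$ is refinable. So $\bV'$ is minimal.
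\end{proof}

\section{The boundary of the ample cone}

In this section we prove Theorem \ref{chainThm} by induction on $\rho(X)$.

\subsection{The plane}
Let $V$ precede $W$ in a chain on $\P^2$. Then $\nu(V)-\nu(W)$ is $x$ times the class of a line, with $0\leq x<3$. By \eqref{RR},
$$\Delta(V)+\Delta(W)=1-\tfrac12x(3-x).$$
If $x=0$ the two discriminants are different, so one of them is always less than $1/2$. Thus at most one member of the chain is not semiexceptional. Every exceptional collection on $\P^2$ extends to a full one, so the chain is refinable by Lemma \ref{oneLemma}.

From now on assume $\rho(X)\geq2$. By Proposition \ref{boundaryProp}, it suffices to show that a sequence $\bV$ satisfying $(\dagger)$ is refinable when $H$ is very general. Its members are $\mu_{H_\tau}$-semistable by continuity. We only use values of $t$ near $\tau$ for which $H_t$ is very general, so we may tensor $\bV$ by any line bundle.

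The class $H_\tau$ is nef and not ample. By the cone theorem it vanishes on a $K$-negative extremal ray. Either $X=\FF_e$ and the ray is spanned by a fiber $F$, or the ray is spanned by a $(-1)$-curve.

\subsection{Rulings}
In the first case $H_\tau$ is a positive multiple of $F$. Each $V_i$ is then semistable on the generic fiber, so its fiber degree $F\cdot\nu(V_i)$ is an integer. By $(\dagger)$ these integers differ by at most one. Put $S=C_0+\frac e2F$, so that $S^2=0$, $S\cdot F=1$ and $K=-2S-2F$. For $i<j$ write $\nu(V_i)-\nu(V_j)=aS+bF$. Then $a\in\{0,1\}$, and $b\geq0$ if $a=0$. Equation \eqref{RR} becomes
$$\Delta(V_i)+\Delta(V_j)=(1-a)(1-b).$$
If two fiber degrees occur, every member belongs to a pair with $a=1$, so all the discriminants vanish. If only one occurs, then $\Delta(V_i)+\Delta(V_j)=1-b$, and we argue as on $\P^2$. In both cases at most one member is not semiexceptional.

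An exceptional bundle $E$ of integral fiber degree is a line bundle. Indeed, after a twist $c_1(E)$ is a multiple of $F$, and then $1=\chi(E,E)=r^2-2rc_2$ forces $r=1$. Two line bundles in the chain with the same fiber degree have $b=1$. So the exceptional bundles in the chain belong to a collection
$$(L,\ L(F),\ L',\ L'(F))\qquad\text{with}\qquad L'\cdot F=L\cdot F+1.$$
This is a full exceptional collection \cite{O}, and $\bV$ is refinable by Lemma \ref{oneLemma}.

\subsection{Contracting a $(-1)$-curve}
In the second case, let $\pi:X\to Y$ contract the $(-1)$-curve $C$ to a point $y$, and write $H_\tau=\pi^*A$. We claim that $A$ is a very general polarization on $Y$. Suppose $A\cdot\xi=0$ for some $\xi\in\Pic Y$. The class $\pi^*\xi+(K_Y\cdot\xi)C$ is orthogonal to $H_\tau$ and to $K$, hence to $H$, so $\xi=0$. The nef class $A=\pi_*H+\tau K_Y$ thus vanishes on no curve. Since $\pi_*H$ is ample, $A$ is ample by the cone theorem. Finally, $K_Y\cdot A=K\cdot H_\tau<0$.

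We will use the following description from \cite[Lemma 6]{W}. Suppose $V$ is torsion-free and $V|_C\cong\OO_C^{r-k}\oplus\OO_C(-1)^k$. Then $V'=\pi_*V$ is torsion-free and locally free at $y$, and there is an exact sequence
\begin{equation}\label{walterSeq}
0\to\pi^*V'\to V\to\OO_C(-1)^k\to0.
\end{equation}
The extension is determined by a $k$-dimensional subspace of the fiber of $V'$ at $y$. So $V\mapsto V'$ is a Grassmann bundle, and $V'$ is general, or rigid, if $V$ is. If $V$ is $\mu_{H_\tau}$-semistable, then $V'$ is $\mu_A$-semistable. For two such sheaves, \eqref{walterSeq} gives
\begin{equation}\label{chiBlow}
\chi(V',W')=\chi(V,W)+k(V)\bigl(r(W)-k(W)\bigr).
\end{equation}

Write $\nu(V_i)=\pi^*\nu_i'+x_iC$, and cut $\bV$ into consecutive groups according to the $H_\tau$-slope. Since $A$ is very general, $\nu_i'$ is constant on each group. Since $H_t\cdot C>0$, the $x_i$ are nonincreasing on each group. Let $G_1,\ldots,G_n$ be general deformations of the direct sums of the groups. By Lemma \ref{chainLemma} we may assume that the $a$th group consists of the HN factors of $G_a$. Then $\Ext^*(G_a,G_b)=0$ for $a<b$.

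\medskip
\emph{Step 1: Restriction to $C$.}
Since $H_\tau\cdot C=0$, Serre duality gives $\Ext^2(V,W(-C))=0$ whenever $V,W$ are $\mu_{H_\tau}$-semistable and $\mu_{H_\tau}(V)-\mu_{H_\tau}(W)<-K\cdot H_\tau$. For such a pair the map
$$\Ext^1(V,W)\to\Ext^1_C(V|_C,W|_C)$$
is surjective. Taking $V=W$ shows that restriction to $C$ is a smooth map of stacks at $V$. Hence each $V_i$ and each $G_a$ restricts to a vector bundle on $C$ which is \emph{balanced}: the degrees of its summands differ by at most one.

For $a<b$, apply the surjection to the pairs $(G_a,G_b)$ and $(G_b,G_a\te K)$. Both have $\Ext^1=0$. If $d_a$ and $d_b$ are degrees of any summands of $G_a|_C$ and $G_b|_C$, we obtain
$$d_b\leq d_a\leq d_b+1.$$
After twisting by a multiple of $C$, all the summands of all the $G_a|_C$ thus have degree $0$ or $-1$. Moreover, there is an index $c$ such that $k(G_a)=0$ for $a<c$ and $k(G_a)=r(G_a)$ for $a>c$.

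\medskip
\emph{Step 2: The summands of each $V_i|_C$ have degree $0$ or $-1$.}
We first show that $\pi^*G_a'$ is $\mu_{H_t}$-semistable for $t$ near $\tau$. The sheaf $G_a'$ is a deformation of the direct sum of its $\mu_A$-stable JH factors $S$, which all have the same $\nu$. By moving the support of $S^{**}/S$ (see \cite[\S6.A]{HL}), we can deform each $S$ to a $\mu_A$-stable sheaf which is locally free at $y$. Its pullback is $\mu_{H_t}$-stable for $t$ near $\tau$, since $H_t$ is a convex combination of $\pi^*A$ and $H$ in which the weight of $H$ tends to zero. The claim follows because $G_a'$ is general.

By \eqref{walterSeq} we have $\pi^*G_a'\subset G_a\subset(\pi^*G_a')(C)$. The $H_t$-slopes of the HN factors of $G_a$ therefore lie between the slopes of the two outer sheaves, which means that $0\leq x_i\leq1$. The bundle $V_i|_C$ is balanced of slope $-x_i$, so its summands have the required degrees.

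\medskip
\emph{Step 3: A chain on $Y$.}
For $a<b$, either $k(G_a)=0$ or $k(G_b)=r(G_b)$. Hence $\chi(G_a',G_b')=0$ by \eqref{chiBlow}. Choose a generic pair $(A,B')$ on $Y$. By $(\dagger)$ and Lemma \ref{chainLemma}(3), the HN factors of $G_1',\ldots,G_n'$ form a chain, which is refinable by induction. So there is a decomposition into blocks
$$D^b(Y)=\langle\cC_n',\ldots,\cC_1',\cC_0'\rangle$$
such that the HN factors of $G_a'$ are refinable in $\cC_a'$.

By Orlov's theorem \cite{O}, $D^b(X)=\langle\OO_C(-1),\pi^*D^b(Y)\rangle$. The left mutation of $\pi^*T$ through $\OO_C(-1)$ is $(\pi^*T)(C)$. Moving $\OO_C(-1)$ to position $c$, we obtain $D^b(X)=\langle\cC_n,\ldots,\cC_1,\cC_0\rangle$, where
$$\cC_a=\begin{cases}
\pi^*\cC_a'&\text{if }a<c,\\
\langle\OO_C(-1),\pi^*\cC_c'\rangle&\text{if }a=c,\\
(\pi^*\cC_a')(C)&\text{if }a>c.
\end{cases}$$
By \eqref{walterSeq} we have $G_a\in\cC_a$. It remains to show that the $a$th group is refinable in $\cC_a$.

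\medskip
\emph{Step 4: The semiexceptional members.}
If $V_i$ precedes $V_j$ in the group, then $\nu(V_i)-\nu(V_j)=(x_i-x_j)C$ is orthogonal to $H_\tau$ and meets $K$ nonpositively. By Lemma \ref{hodgeLemma}, at most one member of the group is not semiexceptional.

Let $V$ be a semiexceptional member. Then $V'$ is rigid and $\mu_A$-semistable. Its HN factors are rigid, so they have $\Delta<1/2$, and they have the same $\nu$. Two of them would have positive Euler pairing, which is impossible in a chain. So $V'$ is semistable, and $V'\cong T^m$ for a stable exceptional bundle $T$ on $Y$.

Let $W$ be any other member of the group. Since $\chi(V',W')=\chi(W',V')$, equation \eqref{chiBlow}, applied in the order in which $V$ and $W$ occur, gives $\chi(T,W')\geq0$. Summing over the group, we get $\chi(T,G_a')>0$. Thus some HN factor $U$ of $G_a'$ has $\chi(T,U)=\chi(U,T)>0$. There are nonzero maps between $T$ and $U$ in both directions, so their classes are proportional, and $U$ is a direct sum of copies of $T$. Consequently $T$ belongs to an exceptional collection generating $\cC_a'$. It does not depend on $V$, because $G_a'$ has at most one HN factor with $\Delta<1/2$.

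If $a<c$, then $x_i=0$ throughout the group, and $V\cong(\pi^*T)^m$. If $a>c$, then $x_i=1$ throughout, and $V\cong(\pi^*T)(C)^m$. If $a=c$, then $V$ lies in $\langle\OO_C(-1),\pi^*T\rangle$. This is a Kronecker block, since $\Ext^*(\OO_C(-1),\pi^*T)$ is concentrated in degree one. In each case the exceptional bundles in the group belong to an exceptional collection generating $\cC_a$. The remaining member, if there is one, lies in $\cC_a$ because $G_a$ does. By Lemma \ref{oneLemma} the group is refinable in $\cC_a$. This completes the proof of Theorem \ref{chainThm}.\qed

\section{Existence of semistable sheaves on Hirzebruch surfaces}

We now take $X=\FF_e$ and $H=H_m$ with $m>0$, so that $-K\cdot H=2m+e+2$. Semistability means Gieseker semistability, and we write $p=p_{(H,0)}$.

\begin{proof}[Proof of Theorem \ref{CHThm}]
Under the hypothesis on $v$, Coskun and Huizenga show that $\mu_H(v_1)-\mu_H(v_\ell)\leq1$ \cite[Theorem 1.6]{CH}. So Theorem \ref{mainThm} applies. The lengths of the blocks add up to four, and a factor lying in a block of length one is semiexceptional. If two factors are not semiexceptional, their blocks have length two and there are no other blocks.
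\end{proof}

\subsection{The obstructions}
Semistable sheaves have $\Delta\geq0$, so we may restrict attention to such classes. For these the bound on the width always holds.

\begin{lemma}\label{widthLemma}
If $v$ has positive rank and $\Delta(v)\geq0$, then $F$-prioritary sheaves of class $v$ exist, and the general one has width at most $m+e+1$.
\end{lemma}
\begin{proof}
Put $N=C_0+eF$. After a twist, $\nu(v)=aN+bF$ with $a,b\in[0,1)$. So there is a direct sum of copies of $\OO$, $\OO(N+F)$, and one of $\OO(N)$ and $\OO(F)$, with the same rank and first Chern class as $v$. The classes $F$, $N$ and $N+F$ have nonnegative square, so this sum has $\Delta\leq0$ by \eqref{qEq}. It therefore has a subsheaf of finite colength and class $v$. The width of this subsheaf is at most $H\cdot(N+F)=m+e+1$. As this is less than $-(K+F)\cdot H$, the subsheaf is $F$-prioritary. The lemma follows from semicontinuity and the irreducibility theorem of \cite{W}.
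\end{proof}

\begin{theorem}\label{criterionThm}
Let $v$ be a class of positive rank on $\FF_e$ with $\Delta(v)\geq0$. There is no $H$-semistable sheaf of class $v$ if and only if one of the following holds.
\begin{enumerate}
\item There is a semistable exceptional bundle $E$ with $|\mu_H(E)-\mu_H(v)|<-K\cdot H$, such that either $p(E)>p(v)$ and $\chi(E,v)>0$, or $p(E)<p(v)$ and $\chi(v,E)>0$.
\item There is a full exceptional collection $(E_1,E_2,E_3,E_4)$ such that, writing $v=v_1+v_2$ with $v_1\in\Z[E_3]+\Z[E_4]$ and $v_2\in\Z[E_1]+\Z[E_2]$, both $v_i$ are classes of semistable sheaves, $p(v_1)>p(v_2)$, and $\mu_H(v_1)-\mu_H(v_2)\leq m+e+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) excludes semistable sheaves by \eqref{ext2}. In case (2), general semistable sheaves of classes $v_1,v_2$ form a chain, and their direct sum is $F$-prioritary. By Lemma \ref{chainLemma}(2) and irreducibility, the general $F$-prioritary sheaf of class $v$ is not semistable. Hence no sheaf of class $v$ is.

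Conversely, suppose the general $F$-prioritary sheaf has $\ell\geq2$ factors. Theorem \ref{mainThm} applies to it by Lemma \ref{widthLemma}. If $\cA_1$ has length one, then $V_1\cong E^n$ and $\chi(E,v)=n$, so (1) holds. The same argument applies to $\cA_\ell$. Otherwise $\ell=2$, both blocks have length two, and (2) holds.
\end{proof}

\subsection{Computing the filtration}
Running the proof of Theorem \ref{chainThm} backwards gives an explicit procedure. We first record what happens at one wall. This rule is valid on any rational surface.

\begin{proposition}\label{ruleProp}
In the situation of Lemma \ref{wallLemma}, suppose $\ell=2$, and put $u=v_1+v_2$. If $V_i$ is semiexceptional, let $e_i$ be the class of its exceptional summand. Then $G$ is $\sigma_-$-semistable, except in the following cases.
\begin{enumerate}
\item Only $V_1$ is semiexceptional, and $n=\chi(u,e_1)>0$. Then the classes of $\bW$ are $(u-ne_1,\ ne_1)$.
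\item Only $V_2$ is semiexceptional, and $n=\chi(e_2,u)>0$. Then the classes of $\bW$ are $(ne_2,\ u-ne_2)$.
\item Both are semiexceptional, and $\chi(u,u)>0$. Regard $u$ as a dimension vector for the Kronecker quiver with simple roots $e_1,e_2$ and $-\chi(e_2,e_1)$ arrows. Then the classes of $\bW$ are the isotypic parts of the canonical decomposition of $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{wallLemma}(3) applies, by Theorem \ref{chainThm}. If neither $V_i$ is semiexceptional, then no $W_j$ is, so $k=1$. If only $V_1$ is, then the classes of $\bW$ are either $(u)$, or $(u-ne_1,ne_1)$ for some $n>0$. In the first case $\chi(u,e_1)\leq0$ by semistability, and in the second $\chi(u-ne_1,e_1)=0$. The case of $V_2$ is symmetric.

If both are semiexceptional, then the iterated extensions of $E_1$ and $E_2$ form the category of representations of the quiver, and $G$ is a general representation. On this category $\sigma_-$ induces the nontrivial stability condition. For it, the general representation is semistable when $\chi(u,u)\leq0$. Otherwise it is a direct sum of copies of at most two exceptional representations, which are stable \cite{S,DW1}.
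\end{proof}

Suppose now that $m>1-e/2$ and $\Delta(v)\geq0$. Then $\tau=1/2$ and $H+\tau K$ is a positive multiple of $F$. Suppose also that $a=F\cdot\nu(v)$ is not an integer. There are line bundles $L,L'$ of fiber degrees $\lceil a\rceil,\lfloor a\rfloor$ and nonnegative integers $n_i$ with
$$v=n_1[L(F)]+n_2[L]+n_3[L'(F)]+n_4[L'].$$
The nonzero terms form a chain for $H+tK$ when $t$ is near $\tau$, and their direct sum is $F$-prioritary. They are therefore the HN factors of the general $F$-prioritary sheaf for these polarizations.

Now consider $(H+tK,sK)$, and decrease $(t,s)$ lexicographically towards $(0,0)$. The results of Section \ref{wallSection} apply with $B=0$, since on classes of equal slope a change of $B$ only translates $s$. By Lemma \ref{widthLemma} the HN factors form a chain throughout. By Lemma \ref{wallLemma} they change only when two neighbors reach the same value of $p_\sigma$, and then they change as in Proposition \ref{ruleProp}. By (F1) this happens finitely many times. After all the changes with $(t,s)>(0,0)$ have been made, the list refines the Gieseker filtration. Semistable sheaves of class $v$ exist exactly when all of its members have the same reduced Hilbert polynomial.

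\begin{example}
On $\FF_0$, write $\OO(a,b)=\OO(aC_0+bF)$, and record classes as $(r,c_1,\ch_2)$. Take $v=(15,(3,5),-8)$. For large $m$ the factors are
$$\OO(1,-2),\qquad\OO(1,-3)^2,\qquad\OO(0,2),\qquad\OO(0,1)^{11}.$$
At $m=5$ the middle two merge into $(3,(2,-4),-6)$. At $m=7/2$ this class meets $\OO(0,1)^{11}$. Case (2) of Proposition \ref{ruleProp} applies with $n=1$, and the list becomes
$$\OO(1,-2),\qquad\OO(0,1),\qquad(13,(2,6),-6).$$
At $m=3$ the line bundles merge into $(2,(1,-1),-2)$, and at $m=25/9$ the last two classes merge. For $25/9<m<3$ we recover the pair of Kronecker modules found in \cite[\S1.7]{CH}.
\end{example}

\section{Surfaces of positive degree}

We finish by bounding the width of a general stable sheaf when $K^2>0$. In this case $-K$ is effective by Riemann--Roch, so every ample class is a polarization.

\begin{proof}[Proof of Theorem \ref{dPThm}]
Suppose $V$ is stable for $H'$ but has width at least $-K\cdot H$ for $H$. The width is continuous on the segment from $H'$ to $H$. Let $D$ be the first point of the segment where it equals $-K\cdot D$, and choose $B$ so that $(D,B)$ is generic. By (F1), the HN factors $V_1,\ldots,V_\ell$ of $V$ are constant just before $D$, where they form a chain. Put $\xi=\nu(V_1)-\nu(V_\ell)$. Then $(\xi+K)\cdot D=0$, and $K\cdot\xi>0$ by Lemma \ref{simpleLemma}. In particular $K\cdot(\xi+K)>0$, so $\xi+K\neq0$, and the Hodge index theorem gives $(\xi+K)^2<0$.

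On the other hand, $\chi(V_1,V_\ell)=0$ and \eqref{RR} give
$$(\xi+K)^2=2\Delta(V_1)+2\Delta(V_\ell)-2+K\cdot\xi+K^2.$$
Since $K^2\geq1$, both discriminants are less than $1/2$. So $V_1$ and $V_\ell$ are semiexceptional. Let $r\leq r'$ be the ranks of the two exceptional bundles. An exceptional bundle of rank $r$ has $2\Delta=1-1/r^2$, and the positive number $K\cdot\xi$ is at least $1/(rr')$. Therefore
$$(\xi+K)^2\geq\Bigl(1-\frac1{r^2}\Bigr)+\Bigl(\frac1{rr'}-\frac1{r'^2}\Bigr)\geq0,$$
which is a contradiction.
\end{proof}

\end{document}
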